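\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Quantum levitation by a perfect lens without gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A perfect lens has been predicted to reverse the Casimir force, but only with the help of gain. Without gain, the repulsion of a plane mirror across vacuum is usually taken to be limited to Boyer's value, $7/8$ of Casimir's pressure. Here we construct a lossless, causal model medium that is a perfect lens for static magnetic fields while it remains in its ground state. A thick slab of it repels a mirror with $15.7$ times Casimir's pressure. For a slab of finite thickness the repulsion grows without bound as the mirror approaches the focal plane. We prove that no causal, linear, reciprocal body with the same range of stability can do better.
\end{abstract}

Two perfect mirrors at distance $d$ attract each other with the pressure $f_C(d)=\pi^2\hbar c/(240d^4)$ \cite{Casimir}. Leonhardt and Philbin \cite{LP} predicted that a perfect lens \cite{Pendry} between the mirrors reverses this force and could levitate a thin foil, provided the lens has gain. Here we ask how hard the quantum vacuum can push a mirror when all matter is in its ground state. We show that gain is not needed for a lens-like repulsion, that this repulsion may far exceed $f_C$, and that relativistic causality fixes its largest possible value.

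Let a lens of thickness $b$ rest on one mirror, with a vacuum gap $d<b$ to the other. Reference \cite{LP} predicts the repulsion $f_C(a')$, where $a'=b-d$ is the distance from the focal plane. That calculation uses Lifshitz' formula, which omits the emission of an amplifying medium \cite{Raabe,Sambale}. Without gain, the benchmark is Boyer's repulsion $\frac78f_C(d)$ between a conductor and a magnetic wall \cite{Boyer}. Passive layered mirrors have reflection amplitudes with $|r|\le1$ at imaginary frequencies \cite{LJR,Henkel}, which makes Boyer's value a strict limit for them \cite{Henkel}. The metamaterials, magnetic plates and Chern insulators studied since stay below it \cite{Rosa,Shelden,Grushin}. Other proposals fill the gap with a chiral medium \cite{Jiang} or drive the bodies out of equilibrium \cite{ChenFan,Khodja}.

We keep the gap empty and the system in equilibrium. The inequality $|r|\le1$ demands that a body be stable without the help of the field energy stored outside it, whereas a ground state requires only that the total energy be positive. This distinction is familiar from negative static dielectric functions \cite{DKM}, negative capacitance \cite{Salahuddin} and magnetostatic instabilities in cavities \cite{Nataf,Andolina}. To our knowledge it has not been used to determine the limits of Casimir repulsion.

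Take Boyer's magnetic wall at $z=0$ and a perfect mirror at $z=d$. Let the slab $-b<z<0$ carry a neutral scalar wave $\phi$ that gives the front face a magnetic moment $g\phi$ per area, pointing along $z$. In units with $c=\varepsilon_0=1$ the Lagrangian is
\begin{equation}
L=\frac12\int_{\rm gap}\big(E^2-B^2\big)
+\frac12\int_{\rm slab}\big(\dot\phi^2-|\nabla\phi|^2\big)
+g\int_{z=0}\phi\,B_z\,.
\label{eq:L}
\end{equation}
The tangential electric field vanishes on the mirror, and all other boundaries are free. The model is local, gauge invariant and lossless. Its only interaction is the Zeeman energy.

A simple picture shows why the slab is a lens. A static field in the gap has a potential, $\mathbf B=-\nabla\chi$. For $g=1$, Eq.~(\ref{eq:L}) requires $\phi=\chi$ and $\partial_z\phi=-\partial_z\chi$ at the front face, and $\partial_z\phi=0$ at the back. These are the magnetostatic conditions for a slab with $\mu=-1$ on a conductor. The first two are solved by folding space, $\phi(x,y,-z)=\chi(x,y,z)$, which is how Ref.~\cite{LP} describes the lens. At $d=b$ the fold maps the back face onto the mirror. Every static field pattern is then a solution, and a whole band of modes has zero frequency. Moving the mirror inwards squeezes the field lines and lifts this band. Its zero-point energy rises, and the mirror is pushed back.

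The picture also suggests the size of the effect. Ordinary mirrors affect an evanescent wave of lateral wave number $k$ through the round-trip factor $e^{-2kd}$. The frequency of a soft mode is the square root of such a stiffness: for a thick slab, $\omega\approx\sqrt2\,ck\,e^{-kd}$ when $kd\gg1$. The mirror seems to be at half its distance, so we may expect about $2^4$ times Casimir's pressure.

The exact result is derived in the Appendix. \emph{For $0<g\le1$ and $0<d<b\le\infty$ the cavity (\ref{eq:L}) has positive energy and is causal. In its ground state the mirror is repelled with the force per area}
\begin{equation}
f=\frac78f_C(d)+\frac{\hbar c}{2\pi^2}\int_0^\infty
\frac{\kappa^3\,\Phi(\alpha)}{\sinh2\kappa d}\,\mathrm d\kappa\,,
\qquad
\alpha^2=\frac{\tanh\kappa b}{g^2\tanh\kappa d}-1\,,
\label{eq:f}
\end{equation}
\emph{where}
\begin{equation}
\Phi(\alpha)=\int_0^1\frac{1-w^2}{\alpha^2+w^2}\,\mathrm dw
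=\Big(\alpha+\frac1\alpha\Big)\arctan\frac1\alpha-1\,.
\label{eq:Phi}
\end{equation}
The mean fields vanish, so this force is due to zero-point fluctuations alone. Since $\Phi$ is positive, every coupling $g>0$ exceeds Boyer's limit. Since $\Phi$ is decreasing, the force grows with $g$ and grows as the slab is made thinner. We write $f_b(d)$ for its value at $g=1$. A thick slab gives
\begin{equation}
f_\infty(d)=\eta\,f_C(d)\,,\qquad 15.68<\eta<15.75\,,
\label{eq:eta}
\end{equation}
about $18$ times Boyer's repulsion. A finite slab gives more, and near the focal plane
\begin{equation}
f_b\simeq0.265\,\frac{\hbar c}{b^{7/2}\sqrt{a'}}\qquad(a'\to0)\,.
\label{eq:focus}
\end{equation}
At any given gap, therefore, the repulsion can be made arbitrarily large by choosing $b$ close to $d$. For $d>b$ the energy is no longer positive. The imaging range of the lens is exactly its range of stability.

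Our second result is that the slab is optimal. \emph{Consider any linear, reciprocal body in $z\le0$, homogeneous or periodic in the lateral directions, with arbitrary dispersion in frequency and wave vector. Suppose the cavity is stable and causal with the mirror at distance $b$, and stable with the mirror at $d<b$. Then the zero-point force on the mirror at $d$ obeys}
\begin{equation}
f\le f_b(d)\,.
\label{eq:bound}
\end{equation}
\emph{In particular, a body that is also stable and causal on its own $(b=\infty)$ repels the mirror with at most $\eta f_C(d)$.} The Appendix states the two hypotheses precisely. The proof rests on a sharp inequality that takes the place of $|r|\le1$. For a body that is stable on its own, the specular reflection amplitude of transverse electric waves obeys
\begin{equation}
r(\mathrm i\xi,k)\le1+\frac{2c^2k^2}{\xi^2}\,,
\label{eq:r}
\end{equation}
and the thick slab attains this value at every $\xi$ and $k$.

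We can now compare with the prediction $f_C(a')$ of Ref.~\cite{LP}. In the same geometry, and without gain, the slab gives the larger force whenever $d\le0.66\,b$, because $f_b>\eta f_C(d)$ and $\eta^{1/4}>1.98$. Close to the focal plane, Eqs.~(\ref{eq:focus}) and (\ref{eq:bound}) show that no body of the class above can produce the $a'^{-4}$ law. The strongest singularity such a body allows is $a'^{-1/2}$.

The slab is an idealization, like the perfect lens and the magnetic wall, and we do not know a material that realizes it. The coupling $g=1$ is critical. It should be read as the limit of $g<1$, for which the force converges monotonically to $f_b$; anharmonicity would limit how closely this point can be approached. Other idealizations can be relaxed, as the Appendix shows. With no magnetic wall at all, and with $\phi$ travelling at a speed $v\le c$, a suitable coupling gives
\begin{equation}
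f\ge10.7\,\sqrt{\frac{2v^2}{c^2+v^2}}\;f_C(d)\,,
\label{eq:free}
\end{equation}
which exceeds $f_C$ for $v\ge0.07\,c$. This is still far faster than the spin waves of natural magnets. If the perfect mirror is replaced by a plasma mirror of penetration depth $\delta$, the thick slab of Eq.~(\ref{eq:eta}) repels it with at least $\eta f_C(d+\delta)$. All our results are for zero temperature, and the bound (\ref{eq:bound}) does not cover nonlinear or nonreciprocal bodies.

Finally, take the aluminum foil of Ref.~\cite{LP}, which is $0.5\,\mu$m thick and weighs $0.013\,\mathrm{N/m^2}$. Boyer's ideal wall would hold it at a height of $0.54\,\mu$m. The thick slab would hold it at $1.1\,\mu$m, and at $0.5\,\mu$m it would carry about $25$ times the foil's weight. The law $f_C(a')$ grows with height and so gives an unstable balance. The force (\ref{eq:eta}) falls with height: the foil would return to its level after a vertical displacement, and no power would be needed to keep it there.

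\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section*{Appendix}

In this appendix we first write Lifshitz' formula in a form that needs only the stability of the whole cavity. We then apply it to the slab, prove the bound (\ref{eq:bound}), and treat the two less ideal set-ups. We put $\hbar=c=1$ and let fields vary as $e^{st+\mathrm ikx}$, so that $s=\xi>0$ corresponds to the imaginary frequency $\mathrm i\xi$. We write $\kappa=\sqrt{s^2+k^2}$, $w=\xi/\kappa$ and
\begin{equation}
\int_{\xi,k}=\int_0^\infty\frac{\mathrm d\xi}{2\pi}\int\frac{\mathrm d^2k}{(2\pi)^2}
=\frac1{4\pi^2}\int_0^\infty\kappa^2\,\mathrm d\kappa\int_0^1\mathrm dw\,,
\end{equation}
where the last form applies to isotropic integrands.

\medskip
\emph{The force.} Consider a homogeneous, laterally isotropic body that does not mix the transverse electric ($p=E$) and transverse magnetic ($p=M$) polarizations. In the gap the tangential electric field $u$ obeys $u''=\kappa^2u$, and it vanishes on the mirror. The body imposes $u'=\Lambda_pu$ at $z=0$, so its reflection amplitude is $r_p=(\kappa-\Lambda_p)/(\kappa+\Lambda_p)$. A magnetic wall has $\Lambda_p=0$, and $|r_p|\le1$ means $\Lambda_p\ge0$. With the mirror at distance $\ell$, the Green's function at the surface is
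\begin{equation}
G_p^\ell=\frac1{\Lambda_p+\kappa\coth\kappa\ell}\,.
\label{G}
\end{equation}
The ground-state energy per area is given by the determinant of the equations of motion at imaginary frequencies \cite{DLP,Rahi}. Its $d$-dependent part is
\begin{equation}
\int_{\xi,k}\sum_p\ln\Big[\big(1-e^{-2\kappa d}\big)\big(\Lambda_p+\kappa\coth\kappa d\big)\Big]\,.
\label{U}
\end{equation}
The square bracket equals $(\kappa+\Lambda_p)(1+r_pe^{-2\kappa d})$. Dropping the first factor, which describes the isolated body, gives the usual Lifshitz formula. The form (\ref{U}) remains meaningful when only the cavity as a whole is stable. We differentiate with respect to $d$ and subtract the case $\Lambda_p=0$, which is Boyer's. The repulsive force per area is then
\begin{equation}
f=\frac78f_C(d)+\int_{\xi,k}\sum_p\frac{\kappa^2}{\sinh^2\kappa d}
\left(G_p^d-\frac{\tanh\kappa d}{\kappa}\right).
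\label{force}
\end{equation}

\medskip
\emph{The slab.} The energy belonging to Eq.~(\ref{eq:L}) consists of the positive terms in $E^2$ and $\dot\phi^2$, and of
\begin{equation}
\frac12\int_{\rm gap}B^2+\frac12\int_{\rm slab}|\nabla\phi|^2-g\int_{z=0}\phi B_z\,.
\label{pot}
\end{equation}
For a lateral Fourier component with $k>0$, the condition $\nabla\cdot\mathbf B=0$ gives $|B|^2\ge|B_z|^2+|B_z'|^2/k^2$, and $B_z(d)=0$. Minimizing over the profiles in $z$ at fixed surface values, we find
\begin{equation}
\int_0^d|B|^2\,\mathrm dz\ge\frac{\coth kd}{k}\,|B_z(0)|^2,\qquad
\int_{-b}^0|\nabla\phi|^2\,\mathrm dz\ge k\tanh(kb)\,|\phi(0)|^2,
\end{equation}
and both minima are attained. Hence (\ref{pot}) is positive definite for this component exactly when $g^2<\tanh kb/\tanh kd$. For $g\le1$ and $d<b$ this holds for all $k$. For $g=1$ the energy is still non-negative at $d=b$, and it is indefinite for $d>b$.

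Transverse magnetic waves have $B_z=0$ and see only the wall, so $\Lambda_M=0$. For transverse electric waves, with vector potential $A=A_y$ and $B_z=\mathrm ikA$, varying Eq.~(\ref{eq:L}) gives $A'(0)=\mathrm ikg\,\phi(0)$, $\phi'(0)=\mathrm ikg\,A(0)$ and $\phi'(-b)=0$. Thus $\phi\propto\cosh\kappa(z+b)$, and
\begin{equation}
\Lambda_E=-g^2\,\frac{k^2}{\kappa}\coth\kappa b\,.
\label{Lambda}
\end{equation}
A slab with $\varepsilon=\mu=-1$ on a conductor has $\Lambda_E=-\kappa\coth\kappa b$. For $g=1$ the two agree at zero frequency, for all $k$.

To check causality we use the Paley--Wiener--Schwartz theorem \cite{Vladimirov}. A tempered distribution vanishes outside the cone $|x|\le t$ exactly when its transform is analytic in the tube
\begin{equation}
T=\{(s,k):\ \mathrm{Re}\,s>|\mathrm{Im}\,k|\}
\end{equation}
and is bounded there by powers of $1+|s|+|k|$ and of the inverse distance to the boundary. In $T$ both factors of $\kappa^2=(s+\mathrm ik)(s-\mathrm ik)$ have positive real part. So $\kappa$ is analytic, and
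\begin{equation}
\mathrm{Re}\,\kappa\ge\sqrt{\mathrm{Re}(s+\mathrm ik)\,\mathrm{Re}(s-\mathrm ik)}\ge\mathrm{Re}\,s-|\mathrm{Im}\,k|\,.
\label{kappa}
\end{equation}
For $d=b=\infty$ the slab has $G_E=\kappa/[s^2+(1-g^2)k^2]$, which is causal for $g\le1$. Finite $d$ and $b$ add to $1/G_E$ the echoes $2\kappa e^{-2n\kappa d}$ and $-2g^2(k^2/\kappa)e^{-2n\kappa b}$, with $n\ge1$. Each is causal and is delayed by at least $2d$. The expansion of $G_E^d$ in echoes therefore has finitely many terms at any finite time, and each term vanishes outside the light cone.

Inserting Eq.~(\ref{Lambda}) into Eq.~(\ref{G}) and using $k^2=\kappa^2(1-w^2)$, we obtain
\begin{equation}
G_E^d-\frac{\tanh\kappa d}{\kappa}=\frac{\tanh\kappa d}{\kappa}\,\frac{1-w^2}{\alpha^2+w^2}\,.
\end{equation}
The transverse magnetic term in Eq.~(\ref{force}) vanishes, and the integral over $w$ gives Eq.~(\ref{eq:f}). The remaining integral converges, because $\Phi\le\pi/(2\alpha)$ and $\alpha$ decays no faster than $e^{-\kappa d}$.

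\medskip
\emph{The constants.} Direct differentiation shows that
$\kappa\,\Phi(\alpha)/\sinh2\kappa d=-\partial_d[\alpha\arctan(1/\alpha)]$.
For $g=1$ and $b=\infty$, $\alpha$ depends only on $y=\kappa d$, and so
\begin{equation}
\eta=\frac78+\frac{360}{\pi^4}\int_0^\infty y^2\alpha\Big(\frac\pi2-\arctan\alpha\Big)\mathrm dy\,,
\qquad\alpha^2=\frac2{e^{2y}-1}\,.
\label{etaint}
\end{equation}
The substitution $e^{-y}=\sin\theta$ gives
\begin{equation}
\int_0^\infty\frac{y^2\,\mathrm dy}{\sqrt{e^{2y}-1}}=\int_0^{\pi/2}\ln^2\sin\theta\,\mathrm d\theta
=\frac\pi2\Big(\ln^22+\frac{\pi^2}{12}\Big)=2.04662\ldots\,,
\label{logsin}
\end{equation}
so the first part of the integral in Eq.~(\ref{etaint}) is $4.5464\ldots$ For the second part we use two consecutive convergents of the continued fraction of the arctangent,
\begin{equation}
\frac{3\alpha}{3+\alpha^2}\le\arctan\alpha\le\frac{\alpha\,(15+4\alpha^2)}{15+9\alpha^2}\,.
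\end{equation}
Expanding in powers of $e^{-2y}$ and integrating term by term yields
\begin{equation}
\tfrac32\,\mathrm{Li}_3\big(\tfrac13\big)\le\int_0^\infty y^2\alpha\arctan\alpha\,\mathrm dy
\le\tfrac29\,\zeta(3)-\tfrac{25}{18}\,\mathrm{Li}_3\big(-\tfrac15\big)\,,
\end{equation}
where $\mathrm{Li}_3(q)=\sum_{n\ge1}q^n/n^3$. The two sides are $0.5232\ldots$ and $0.5383\ldots$, which proves Eq.~(\ref{eq:eta}).

For $g=1$ and finite $b$ we have $\alpha^2=\sinh\kappa a'/(\cosh\kappa b\,\sinh\kappa d)$. As $a'\to0$, the product $\sqrt{a'}\,\Phi$ tends to $\frac\pi2\sqrt{\sinh(2\kappa b)/2\kappa}$. The inequalities $\Phi\le\pi/(2\alpha)$ and $\sinh\kappa a'\ge\kappa a'$ supply an integrable majorant for $d\ge2b/3$. By dominated convergence,
\begin{equation}
b^{7/2}\sqrt{a'}\,f_b\to\frac1{64\pi}\int_0^\infty\frac{y^{5/2}\,\mathrm dy}{\sqrt{\sinh y}}
=\frac{\sqrt2\,\Gamma(\frac72)}{64\pi}\sum_{n=0}^\infty\binom{2n}{n}\frac{4^{-n}}{(2n+\frac12)^{7/2}}\approx0.265\,.
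\end{equation}
This is Eq.~(\ref{eq:focus}).

\medskip
\emph{Stability and causality.} We now turn to a general body. Let $G_E^\ell(s,k;z)$ be the response of $A_y$ in a plane $0<z<\ell$ to a current sheet in the same plane. Solving the wave equation in the gap gives
\begin{equation}
G_E^\ell(s,k;z)=\frac{\sinh^2\kappa(\ell-z)}{\sinh^2\kappa\ell}\,G_E^\ell(s,k)
+\frac{\sinh\kappa z\,\sinh\kappa(\ell-z)}{\kappa\sinh\kappa\ell}\,.
\label{Gz}
\end{equation}
For transverse magnetic waves we write $B_y=\dot\psi$, $E_z=\mathrm ik\psi$ and $E_x=-\psi'$. Then $\psi$ is a canonical scalar field, with $\psi'=0$ on the mirror and $\psi'=(\kappa^2/\Lambda_M)\psi$ on the body. Its Green's function at the surface is
\begin{equation}
N^\ell=\frac1{\kappa^2/\Lambda_M+\kappa\tanh\kappa\ell}
=\coth^2(\kappa\ell)\left(\frac{\tanh\kappa\ell}{\kappa}-G_M^\ell\right).
\label{N}
\end{equation}
We call the cavity of width $\ell$ \emph{stable} if it has no exponentially growing solution and if, for real $k\ne0$,
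\begin{equation}
\mathrm{Re}\big[s\,G_E^\ell(s,k;z)\big]\ge0\quad(\mathrm{Re}\,s>0,\ 0<z<\ell)\,,
\qquad N^\ell(\xi,k)\ge0\quad(\xi>0)\,.
\label{S}
\end{equation}
These conditions hold in any ground state. Indeed, $A_y=B_z/\mathrm ik$ and $\psi=E_z/\mathrm ik$ are observables, and Kubo's formula represents the response of each as $\int\mathrm d\rho(\omega)/(s^2+\omega^2)$ with $\rho\ge0$. They also hold whenever a quadratic energy is non-negative, because the work done by a source on the system at rest equals the energy stored.

We call the cavity \emph{causal} if its response to an external current is a tempered distribution that vanishes outside the light cone. The functions $G_p^\ell$ are then analytic in $T$, and polynomially bounded wherever $\mathrm{Re}\,s-|\mathrm{Im}\,k|\ge\sigma>0$. By reciprocity they are even in $k$, and they are real for real $s$ and $k$.

\medskip
\emph{Proof of the bound.} Let the cavity of width $b$ be stable and causal. The argument has four steps.

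First, we treat normal incidence. Equations (\ref{N}) and (\ref{S}) give
\begin{equation}
G_M^b(\xi,k)\le\frac{\tanh\kappa b}{\kappa}\,.
\label{TM}
\end{equation}
At $k=0$, the field $E_y$ is both the transverse electric field for a wave vector along $x$ and the transverse magnetic field for a wave vector along $y$. By continuity in $k$,
\begin{equation}
G_E^b(\xi,0)\le\frac{\tanh\xi b}{\xi}\,.
\label{normal}
\end{equation}

Second, we extend positivity from real $k$ to the whole tube:
\begin{equation}
\mathrm{Re}\big[s\,G_E^b(s,k)\big]\ge0\quad\text{in }T\,.
\label{tube}
\end{equation}
This property is known for homogeneous media \cite{CLSZ}, and the complex lines used below go back to Leontovich \cite{Leontovich,CJSS}. We include a proof for the cavity. Every point of $T$ lies on a line
\begin{equation}
s=\sigma+\tau\,,\qquad k=k_0+\mathrm i\nu\tau\,,\qquad\mathrm{Re}\,\tau\ge0\,,
\end{equation}
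with $\sigma>0$, real $k_0$ and $-1<\nu<1$. Fix $0<z<b$ and let $h(\tau)=sG_E^b(s,k;z)$ on this line. By Eqs.~(\ref{kappa}) and (\ref{Gz}), $h$ is analytic in the closed half plane, and $|h|\le C(1+|\tau|)^m$ for some $m\ge1$. On the imaginary $\tau$ axis $k$ is real, so $\mathrm{Re}\,h\ge0$ there.

In Eq.~(\ref{Gz}) the second term, multiplied by $s$, is bounded, because $s/\kappa$ is bounded on the line and $\mathrm{Re}\,\kappa\ge\sigma$. The first term carries the factor $e^{-2\kappa z}$, with $\mathrm{Re}\,\kappa\ge(1-|\nu|)\,\mathrm{Re}\,\tau$. Hence $h$ is bounded in every sector $|\arg\tau|\le\pi/2-\epsilon$. Choose $\epsilon<\pi/(2m)$. The function $e^{-h}$ has order at most $m$ and is bounded on the edges of the two remaining sectors of opening $\epsilon$. By the Phragm\'en--Lindel\"of theorem it is bounded inside them too. It is thus bounded in the half plane, and so its modulus cannot exceed the bound $1$ that holds on the imaginary axis. Therefore $\mathrm{Re}\,h\ge0$, and the limit $z\to0$ gives Eq.~(\ref{tube}).

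Third, we vary the angle of incidence at fixed $\kappa>0$. Put $s=\kappa\cos\theta$ and $k=\kappa\sin\theta$ with $\theta=\theta_1+\mathrm i\theta_2$ and $|\theta_1|<\pi/2$. These points lie in $T$, since
\begin{equation}
\mathrm{Re}\,s=\kappa\cos\theta_1\cosh\theta_2>\kappa\cos\theta_1\,|\sinh\theta_2|=|\mathrm{Im}\,k|\,.
\end{equation}
The map $w=\cos\theta$ takes this strip onto the right half plane and identifies only $\theta$ with $-\theta$. As $G_E^b$ is even in $k$, the function
\begin{equation}
F(w)=w\,G_E^b\big(\kappa w,\kappa\sqrt{1-w^2}\,\big)
\end{equation}
is single-valued and analytic for $\mathrm{Re}\,w>0$. It is real for $0<w\le1$, and $\mathrm{Re}\,F\ge0$ by Eq.~(\ref{tube}). Unless $F$ vanishes identically, the Schwarz--Pick lemma gives
\begin{equation}
\left|\frac{F(w)-F(1)}{F(w)+F(1)}\right|\le\frac{1-w}{1+w}\qquad(0<w<1)\,.
\end{equation}
In either case $F(w)\le F(1)/w$. With Eq.~(\ref{normal}) we arrive at
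\begin{equation}
0\le G_E^b(\xi,k)\le\frac{\kappa^2}{\xi^2}\,G_E^b(\kappa,0)\le\frac{\kappa\tanh\kappa b}{\xi^2}\,.
\label{TE}
\end{equation}
For $b=\infty$ we have $G_E^\infty=(1+r_E)/2\kappa$, and Eq.~(\ref{TE}) becomes Eq.~(\ref{eq:r}).

Fourth, we move the mirror from $b$ to $d$. By Eq.~(\ref{G}),
\begin{equation}
G_p^d=\frac{G_p^b}{1+WG_p^b}\,,\qquad W=\kappa\,(\coth\kappa d-\coth\kappa b)>0\,.
\label{move}
\end{equation}
The denominator tends to $1$ as $\xi\to\infty$. A zero at some $\xi>0$ would be a solution growing as $e^{\xi t}$ in the cavity of width $d$, which is excluded. So the denominator is positive, and $G_p^d$ increases with $G_p^b$. The force (\ref{force}) is therefore largest when Eqs.~(\ref{TM}) and (\ref{TE}) are equalities. For the slab with $g=1$ we have $G_M^b=\tanh(\kappa b)/\kappa$ and, by Eq.~(\ref{Lambda}),
\begin{equation}
G_E^b=\frac1{(\kappa-k^2/\kappa)\coth\kappa b}=\frac{\kappa\tanh\kappa b}{s^2}\,.
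\end{equation}
The slab is stable and causal at width $b$ and attains both equalities. This proves Eq.~(\ref{eq:bound}) and shows that it is sharp.

\medskip
\emph{Periodic bodies.} If the body diffracts or mixes polarizations, $\Lambda$ and $G^\ell$ become matrices in the diffraction orders and polarizations $n$ at a fixed Bloch vector. Here $G^\ell$ is the response of the tangential vector potential to a current sheet, in the temporal gauge. Its transverse magnetic rows and columns are multiplied by $s/\kappa$, so that Eq.~(\ref{G}) holds as a matrix equation. Reciprocity makes $G^\ell$ Hermitian at real $\xi$.

Propagation in the gap and reflection at the flat mirror are diagonal. Hence Eq.~(\ref{force}) holds with the diagonal elements $G^d_{nn}$, and the Bloch vectors and diffraction orders together make up the integral over $k$. Equations (\ref{Gz}), (\ref{N}) and (\ref{S}) likewise hold for diagonal elements. These elements are the transforms of the response averaged over a unit cell, which still vanishes outside the light cone and is even in $k$. The first three steps thus apply unchanged, along each direction of the wave vector, and $G^b_{nn}$ obeys Eq.~(\ref{TM}) or Eq.~(\ref{TE}).

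Equation (\ref{move}) is replaced by
\begin{equation}
W^{1/2}G^dW^{1/2}=1-Y^{-1}\,,\qquad Y=1+W^{1/2}G^bW^{1/2}\,.
\end{equation}
Since $W$ decays exponentially with $\kappa$, the Hermitian operator $Y-1$ is compact, continuous in $\xi$, and tends to zero as $\xi\to\infty$. As before, stability at width $d$ forbids a zero eigenvalue of $Y$, so $Y$ is positive. The Cauchy--Schwarz inequality gives $(Y^{-1})_{nn}\ge1/Y_{nn}$, that is,
\begin{equation}
G^d_{nn}\le\frac{G^b_{nn}}{1+W_nG^b_{nn}}\,,
\end{equation}
with a positive denominator. The bound (\ref{eq:bound}) follows as in the fourth step.

\medskip
\emph{Less ideal set-ups.} Remove the magnetic wall, so that the electromagnetic field fills all of $z<d$. Take $b=\infty$ and replace $\dot\phi^2$ by $\dot\phi^2/v^2$ in Eq.~(\ref{eq:L}). The field behind the surface adds at least $|B_z(0)|^2/k$ to $\int|B|^2\mathrm dz$, so the energy is positive if $g^2<1+\coth kd$. We choose $g^2=2$, which is stable at every $d$. With $\kappa_v^2=k^2+s^2/v^2$ we find $\Lambda_M=\kappa$ and $\Lambda_E=\kappa-2k^2/\kappa_v$. Thus $r_M=0$ and
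\begin{equation}
r_E=\frac{k^2}{\kappa\kappa_v-k^2}\ge\beta^2\,\frac{k^2}{\xi^2}\,,\qquad
\beta^2=\frac{2v^2}{1+v^2}\le1\,,
\end{equation}
where we used $2\kappa\kappa_v\le\kappa^2+\kappa_v^2$. The amplitude $r_E$ has no pole in $T$: squaring $\kappa\kappa_v=k^2$ leaves $s=0$ or $s^2=-(1+v^2)k^2$, and the second root has $\kappa\kappa_v=-k^2$.

In the energy $\mathcal U=\int_{\xi,k}\ln(1+r_Ee^{-2\kappa d})$ we substitute $\xi=\beta\xi'$. Since $\kappa\le\kappa'=\sqrt{k^2+\xi'^2}$, we obtain, with $\gamma=(e^{2\kappa'd}-1)^{-1/2}$,
\begin{align}
\mathcal U&\ge\beta\int_{\xi',k}\ln\Big(1+\frac{k^2}{\xi'^2}\,e^{-2\kappa'd}\Big)
=\frac{\beta}{2\pi^2}\int_0^\infty\kappa'^2\,\gamma\arctan\frac1\gamma\,\mathrm d\kappa'
\nonumber\\
&\ge\frac{\beta}{2\pi^2d^3}\left[\frac{\pi^2}4\Big(\ln^22+\frac{\pi^2}{12}\Big)-\frac{\zeta(3)}4\right].
\end{align}
The last step uses $\arctan(1/\gamma)\ge\pi/2-\gamma$ and Eq.~(\ref{logsin}). The model has no length scale besides $d$, so $f=3\,\mathcal U/d$. The square bracket equals $2.914\ldots$, and multiplying it by $360/\pi^4$ gives Eq.~(\ref{eq:free}).

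Lastly, let the thick slab with its wall and $g=1$ face a half space with $\varepsilon=1+1/(\xi\delta)^2$. The slab has $r_M=1$ and $r_E=1+2k^2/\xi^2$. The mirror has the amplitudes $-\rho_p$, with
\begin{equation}
\rho_M\ge\rho_E=e^{-2\,\mathrm{arsinh}\,\kappa\delta}\ge e^{-2\kappa\delta}\,.
\end{equation}
Each mode contributes $2\kappa q/(1+q)$ to the force, where $q=\rho_pr_pe^{-2\kappa d}>0$. This increases with $\rho_p$, and $\rho_p=e^{-2\kappa\delta}$ describes a perfect mirror at $d+\delta$. Hence $f\ge\eta f_C(d+\delta)$.

\end{document}
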